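\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,bm}

\def\mt{m_{\mathrm{T}}}
\def\mtp{m'_{\mathrm{T}}}
\def\mh{\widehat{m}_{\mathrm{T}}}
\def\bt{\beta_{\mathrm{T}}}
\def\nx{n_{\mathrm{X}}}
\def\ny{n_{\mathrm{Y}}}
\def\nz{n_{\mathrm{Z}}}
\def\dd{\mathrm{d}}
\def\Prob{\mathrm{Prob}}

\begin{document}
\title{A transverse mass with a distribution invariant under all Lorentz boosts at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The transverse mass distribution of a semi-invisibly decaying particle has a Jacobian peak at the mass of the particle, but its shape changes when the particle recoils in the transverse plane. In this paper we construct, for two-body decays, a modified transverse mass whose entire distribution is exactly independent of the recoil. The variable is calculated from the transverse momenta of the decay products, needs no trial value of the parent mass, and is defined for every event. For isotropic decays, with arbitrary known daughter masses, we show that its distribution is invariant under all transverse and longitudinal boosts and retains at least $2/\pi$ of the strength of the rest frame Jacobian peak. We also prove that it is optimal: no observable with an invariant distribution carries more information about the parent mass. We extend the construction to polarised $W$ bosons with known, recoil-dependent angular coefficients, and show that some knowledge of these coefficients is unavoidable.
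\end{abstract}

\section{Introduction}
\label{sec1}

Many particles studied at hadron colliders decay to one visible and one invisible daughter. The best known is the $W$ boson, whose mass is measured in its leptonic decays~\cite{ATLAS,CDF,CMS}, and the same topology occurs in searches for new scalars and heavy fermions. Only the transverse momentum of the invisible daughter can be measured. The mass $m$ of the parent must therefore be inferred from distributions which in general depend also on its momentum, and hence on a model of its production.

The standard variable for this purpose is the transverse mass~\cite{NVG,UA1,SNV}. It is unchanged by a boost of the event along the beam, and its distribution ends in a Jacobian peak at $m$. A transverse boost preserves the end-point but changes the shape of the distribution~\cite{SNV,Nachman}. Tovey~\cite{Tovey} studied this effect event by event for massless daughters. He showed that the transverse mass keeps its rest frame value under a purely transverse boost if the decay axis is perpendicular to the beam or to the boost, and that a combined transverse and longitudinal boost can raise it as far as $m$. He then asked whether these properties could be used to remove the recoil dependence of the measured distribution. His conclusion was that the natural strategy, that of selecting the invariant events, cannot be applied, because it requires the rapidity of the invisible daughter.

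Several other approaches are related to this question. Singularity variables~\cite{DRG,MS} locate the peak at any recoil, but are not designed to have recoil-independent distributions. For unpolarised parents the position of the peak in the energy of a massless daughter is boost invariant~\cite{AFK}, as are certain weighted integrals of the energy spectrum evaluated at the true mass~\cite{KSSY}. Approximate independence of a nuisance variable can be learned by adversarial training~\cite{LKC}. The closest exact results are those of Refs.~\cite{MP,KKMP}, which make a whole distribution invariant by keeping only momentum components perpendicular to both the beam and the recoil. For a single isotropic decay such a component has a flat distribution, so the Jacobian peak is lost. We know of no earlier variable which has both an exactly invariant distribution over all events and a Jacobian peak.

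In this paper we construct such a variable, denoted $\mh$, by requiring invariance of the distribution instead of invariance in each event. For an isotropic decay to massless daughters we obtain
\begin{equation}
\frac{1}{\sigma}\frac{\dd\sigma}{\dd\mh}=\frac{2}{\pi\sqrt{m^2-\mh^2}},\qquad 0<\mh<m,
\label{eq:arcsine}
\end{equation}
for every momentum of the parent. One and the same function of the measured transverse momenta achieves this for all values of $m$, so the invariance also holds for a parent of finite width. We prove that, among observables with invariant distributions, this result cannot be improved.

Section~\ref{sec2} sets out the kinematics. Section~\ref{sec3} completes the event-by-event analysis of Ref.~\cite{Tovey} and shows why it cannot lead to a variable of the required kind. The general construction is given in Section~\ref{sec4}. It is applied to isotropic decays in Section~\ref{sec5}, where its optimality is proved, and to polarised vector bosons in Section~\ref{sec6}. Section~\ref{sec7} discusses the scope of the results and Section~\ref{sec8} concludes.

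\section{Reference frames and kinematic variables}
\label{sec2}

As in Ref.~\cite{Tovey}, a parent $\delta$ of per-event mass $m$ decays to a visible particle $v$ and an invisible particle $\chi$. The beam defines $\hat{\mathrm z}$. The transverse momentum of $\delta$ has magnitude $q$ and defines $\hat{\mathrm x}$; if $q=0$ any fixed transverse axis may be used. The daughter masses $m_v$ and $m_\chi$ are assumed known. Transverse momenta, and the transverse energies $E_{i,\mathrm T}=(p_{i,\mathrm T}^2+m_i^2)^{1/2}$, refer to the laboratory frame. The transverse mass is written $\mtp$ in the laboratory and $\mt$ in the rest frame of $\delta$. We define
\begin{equation}
s=m^2,\qquad u={\mtp}^2=(E_{v,\mathrm T}+E_{\chi,\mathrm T})^2-q^2,\qquad D=4E_{v,\mathrm T}E_{\chi,\mathrm T},
\end{equation}
so that $s_0\le u\le s$ with $s_0=(m_v+m_\chi)^2$. The rapidity difference $\Delta\eta$ of the daughters obeys
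\begin{equation}
s-u=\tfrac12D(\cosh\Delta\eta-1).
\label{eq:deta}
\end{equation}
Their momentum and energies in the rest frame of $\delta$ are denoted by $k(s)$, $\epsilon_v(s)$ and $\epsilon_\chi(s)$.

The Collins--Soper (CS) frame~\cite{CS} is the rest frame reached by first removing the longitudinal momentum of $\delta$ with a boost along $\hat{\mathrm z}$ and then boosting along $\hat{\mathrm x}$. If $v$ has direction $\mathbf n=(\nx,\ny,\nz)$ in this frame, then
\begin{equation}
p_{v,\mathrm x}=\frac{q\,\epsilon_v(s)+\sqrt{s+q^2}\,k(s)\,\nx}{\sqrt s},\qquad p_{v,\mathrm y}=k(s)\,\ny,
\label{eq:pcs}
\end{equation}
whatever the rapidity of $\delta$. After the first boost the daughters have longitudinal momenta $\pm k(s)\nz$ and total energy $\sqrt{s+q^2}$. Solving the energy constraint for these momenta gives
\begin{equation}
4(s+q^2)\,k(s)^2\,\nz^2=(s-u)(s-u+D).
\label{eq:nz}
\end{equation}

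The vectors $(E_{i,\mathrm T},\mathbf p_{i,\mathrm T})$ describe the decay of a particle of mass $\sqrt u$ in $2+1$ dimensions. In terms of its rest frame decay angle $\nu\in[0,2\pi)$,
\begin{align}
p_{v,\mathrm x}&=\frac{q\,\epsilon_v+\sqrt{u+q^2}\,k\cos\nu}{\sqrt u},\qquad p_{v,\mathrm y}=k\sin\nu,\label{eq:ellipse}\\
D&=\frac4u\left(\sqrt{u+q^2}\,\epsilon_v+qk\cos\nu\right)\left(\sqrt{u+q^2}\,\epsilon_\chi-qk\cos\nu\right),\label{eq:D}
\end{align}
where $k$ and $\epsilon_i$ are now evaluated at $u$. The curves of constant $u$ are the ellipses discussed in Ref.~\cite{MS}. The quantities $q$, $u$ and $\nu$ are all measurable without knowledge of $m$.

The invariant two-body phase space in $2+1$ dimensions, evaluated in the laboratory and in the rest frame, is
\[
\frac{\dd^2p_{v,\mathrm T}}{E_{v,\mathrm T}E_{\chi,\mathrm T}}\,\delta\!\left(E_{v,\mathrm T}+E_{\chi,\mathrm T}-\sqrt{u+q^2}\right)=\frac{\dd\nu}{\sqrt u}.
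\]
Hence $\dd^2p_{v,\mathrm T}=D\,\dd u\,\dd\nu/[8\sqrt{u(u+q^2)}]$. An isotropic decay, summed over the sign of $\nz$, has probability element $\dd\nx\dd\ny/(2\pi|\nz|)$. By Eqns.~(\ref{eq:pcs}) and (\ref{eq:nz}) this equals
\begin{equation}
\frac{\sqrt s}{8\pi k(s)}\,\frac{D\;\dd u\,\dd\nu}{\sqrt{u(u+q^2)(s-u)(s-u+D)}},\qquad s_0<u<s.
\label{eq:iso}
\end{equation}

It will be convenient to fold $\nu$ into an angle $\zeta\in[0,\pi/2]$ defined by $\sin\zeta=|\cos\nu|$. For massless daughters
\begin{equation}
\sin\zeta=\frac{|p_{v,\mathrm x}-p_{\chi,\mathrm x}|}{p_{v,\mathrm T}+p_{\chi,\mathrm T}},\qquad D=u+q^2\cos^2\zeta,
\label{eq:zeta}
\end{equation}
and, with $\rho=u/s$,
\begin{equation}
\nx^2=\frac{u+q^2}{s+q^2}\sin^2\zeta,\qquad \ny^2=\rho\cos^2\zeta,\qquad \nz^2=(1-\rho)\,\frac{s+q^2\cos^2\zeta}{s+q^2}.
\label{eq:n2}
\end{equation}

\section{Event-by-event invariance of $\mt$ under general Lorentz boosts}
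\label{sec3}

We first consider the setting of Ref.~\cite{Tovey}. The daughters are massless and $v$ has polar and azimuthal angles $\theta$ and $\phi$ in the rest frame, so that $\mt=m\sin\theta$. A single boost is applied, with velocity $\bm\beta=\beta(\sin\xi,0,\cos\xi)$ and Lorentz factor $\gamma$.

\subsection{Value of $\mtp$ after a general boost}

The rest frame just described differs from the CS frame by a Wigner rotation about $\hat{\mathrm y}$ (see for example Ref.~\cite{BY}). To find it we write $k\nz=(p'_{v,\mathrm z}-\beta_{\mathrm z}E'_v)/\sqrt{1-\beta_{\mathrm z}^2}$ and insert the boosted components. The result is
\begin{equation}
\nz=\cos\omega\cos\theta-\sin\omega\sin\theta\cos\phi,\qquad
\tan\omega=\frac{(\gamma-1)\sin\xi\cos\xi}{\gamma\sin^2\xi+\cos^2\xi},
\end{equation}
with $|\omega|<\pi/2$, while $\ny=\sin\theta\sin\phi$. Let $\bt^2=q^2/(s+q^2)=\beta_{\mathrm x}^2/(1-\beta_{\mathrm z}^2)$. Eliminating $\zeta$ from Eqn.~(\ref{eq:n2}) shows that $\rho={\mtp}^2/m^2$ satisfies
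\begin{equation}
\rho\,\nz^2=(1-\rho)\left[(1-\bt^2)\rho+\bt^2\ny^2\right].
\label{eq:quad}
\end{equation}
The other root of this quadratic is $-q^2\cos^2\zeta/s\le0$, so $\rho$ is the larger root.

\subsection{Special cases}
\label{sec32}

\begin{itemize}
\item {\bf $\mtp=\mt$:} For $\sin\theta\ne0$ we substitute $\rho=\sin^2\theta$ in Eqn.~(\ref{eq:quad}). The transverse mass is then seen to be invariant if and only if
\begin{equation}
(\cos\omega\cos\theta-\sin\omega\sin\theta\cos\phi)^2=\cos^2\theta\,(1-\bt^2\cos^2\phi).
\label{eq:iff}
\end{equation}
A purely transverse boost has $\omega=0$, and the condition becomes $\beta\cos\theta\cos\phi=0$. The two cases found in Ref.~\cite{Tovey} are thus the only ones with $\mt>0$. For a combined boost the invariant directions depend on $\omega$, which is not measured.

\item {\bf $\mtp=m$:} This occurs if and only if $\nz=0$, that is $\tan\theta\cos\phi=\cot\omega$. For $\gamma\to\infty$ we recover the criterion $\tan\theta\cos\phi=\tan\xi$ of Ref.~\cite{Tovey}.

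\item {\bf Other event-by-event invariants:} Suppose that a function of the transverse momenta keeps its rest frame value under all boosts along $\hat{\mathrm x}$, for all $m$. Put $d_{\mathrm x}=p_{v,\mathrm x}-p_{\chi,\mathrm x}$. A given transverse configuration with $q>0$ can come from any $s\ge u$, and the rest frame value of $d_{\mathrm x}$ is then $d_{\mathrm x}\sqrt{s/(s+q^2)}$. For $d_{\mathrm x}\neq0$ these values fill an interval, on which the function must be constant at fixed $p_{v,\mathrm y}$. Every non-zero value lies in the interior of such an interval, as is seen by boosting a decay with $\nz\ne0$. The function can therefore depend only on $p_{v,\mathrm y}$ and the sign of $d_{\mathrm x}$.
\end{itemize}

For isotropic decays $p_{v,\mathrm y}$ is uniformly distributed. To keep a Jacobian peak we must therefore allow the value of the variable in a given event to change under a boost.

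\section{Construction of a transverse mass with an invariant distribution}
\label{sec4}

We now fix $q$ and allow general daughter masses. Our aim is to lower the transverse mass of some events in such a way that its square acquires a prescribed density $g_s$, for all $s$ at once. If this can be done at each $q$ with the same $g_s$, the resulting variable has an invariant distribution.

We write $\Prob_s$ for probabilities at mass $\sqrt s$, and express the normalised density of events in $u$ and $\zeta$ as $f(s;u,\zeta)\,g_s(u)$. Two conditions are needed, both of which will be verified in Sections~\ref{sec5} and \ref{sec6}.
\begin{itemize}
\item[(A)] For each $s>s_0$ the target is a normalised density of the form
\begin{equation}
g_s(t)=\frac{G(t)\,(2s-t)^\kappa}{N(s)\sqrt{s-t}},\qquad s_0<t<s.
\label{eq:target}
\end{equation}
Here $\kappa$ is $0$ or $1$, the functions $G$ and $N$ are positive and continuous above $s_0$, and $N$ is bounded near $s_0$.
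\item[(B)] For $s\ge u>s_0$ and $0\le\zeta\le\pi/2$ the functions $f$ and $\partial_sf$ are continuous, with $f>0$ and $\partial_sf\le0$.
\end{itemize}

\subsection{Definition of $\mh$}
\label{sec41}

For $w\ge u$ let
\begin{equation}
\Phi(w;u,\zeta)=\frac1\pi\int_u^w\left(\frac{2s-u}{w}\right)^{\!\kappa}\frac{f(s;u,\zeta)\,\dd s}{\sqrt{(s-u)(w-s)}}
=\left\langle\left(\frac{2s-u}{w}\right)^{\!\kappa}f\right\rangle .
\label{eq:Phi}
\end{equation}
In the second form $s=u+(w-u)\tau$, and the brackets denote an average over $\tau\in[0,1]$ with weight $1/[\pi\sqrt{\tau(1-\tau)}]$. This form also defines $\Phi(u;u,\zeta)=f(u;u,\zeta)$. Since $\langle\tau\rangle=1/2$, replacing $f$ by $1$ gives $\Phi=1$. Differentiating, we find
\begin{equation}
\partial_w\Phi=\left\langle\tau\left(\frac{2s-u}{w}\right)^{\!\kappa}\partial_sf\right\rangle+\frac{\kappa u}{w^2}\bigl\langle(2\tau-1)f\bigr\rangle\le0 .
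\label{eq:dPhi}
\end{equation}
The first term is non-positive by (B). The second is non-positive because $f$ is non-increasing in $\tau$ and the weight is symmetric about $\tau=1/2$.

Next we label the position of an event on its ellipse by
\begin{equation}
\ell(u,\zeta)=\int_0^\zeta f(u;u,\zeta')\,\dd\zeta',\qquad 0\le\ell\le L(u)\equiv\ell(u,\pi/2),
\label{eq:ell}
\end{equation}
and for $h\ge0$ we set
\begin{equation}
R(w,u,h)=-\frac{G(u)}{G(w)}\int_{\ell(u,\zeta)\le h}\partial_w\Phi(w;u,\zeta)\,\dd\zeta .
\label{eq:R}
\end{equation}
This function is continuous. By Eqn.~(\ref{eq:dPhi}) it is non-negative and non-decreasing in $h$, and it is constant for $h\ge L(u)$. For $h<L(u)$ its slope is
\begin{equation}
\partial_hR=\frac{G(u)}{G(w)}\,\frac{|\partial_w\Phi(w;u,\zeta)|}{f(u;u,\zeta)}\bigg|_{\ell(u,\zeta)=h},
\label{eq:lip}
\end{equation}
which is bounded on compact ranges of $u$ and $w$ above $s_0$.

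For each threshold $t>s_0$ we now solve
\begin{equation}
h_t(w)=1+\int_t^wR\bigl(w,u,h_t(u)\bigr)\,\dd u,\qquad w\ge t.
\label{eq:volterra}
\end{equation}
This is a Volterra equation whose kernel is Lipschitz in $h$. Iteration from $h_t=1$ therefore converges, uniformly on bounded intervals, to its unique continuous solution. Because $R$ is non-negative and non-decreasing in $h$, induction shows that every iterate is non-increasing in $t$. The same is then true of $h_t(w)$, and the regions
\[
S_t=\{(u,\zeta):\ u\ge t,\ \ell(u,\zeta)\le h_t(u)\}
\]
shrink as $t$ increases. We define
\begin{equation}
\mh^2=\sup\{\,t\in(s_0,u]:\ \ell(u,\zeta)\le h_t(u)\,\},
\label{eq:def}
\end{equation}
with $\mh^2=s_0$ if the set is empty.

The variable $\mh$ depends only on the measured quantities $q$, $u$ and $\zeta$. It satisfies $\mh\le\mtp\le m$, and it equals $\mtp$ whenever $\ell\le1$.

\subsection{Distribution of $\mh$ in the laboratory frame}
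\label{sec42}

To find the probability of $S_t$ we use the Abel transform with respect to the squared mass,
\[
(\mathcal AF)(w)=\frac{1}{\pi w^\kappa}\int_{s_0}^w\frac{N(s)F(s)}{\sqrt{w-s}}\,\dd s .
\]
A bounded function $F$ is determined almost everywhere by $\mathcal AF$, because a second convolution of $w^\kappa\mathcal AF$ with the inverse square root gives the indefinite integral of $NF$.

Take $F(s)=\Prob_s(S)$ for a fixed region $S$ of the $(u,\zeta)$ plane. The integrand is non-negative, so the integrations may be exchanged, and the transform is
\begin{equation}
I_S(w)=\int_{S,\;u<w}G(u)\,\Phi(w;u,\zeta)\,\dd u\,\dd\zeta .
\label{eq:IS}
\end{equation}
The same calculation with $f$ replaced by $1$ shows that $F(s)=\int_t^sg_s$ has transform $\int_t^wG$, both being taken as zero below $t$. For a region $S=\{u\ge t,\ \ell\le h(u)\}$, where $h$ is continuous and $0\le h\le L$, differentiation of Eqn.~(\ref{eq:IS}) gives
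\begin{equation}
\frac{\dd I_S}{\dd w}=G(w)\left[h(w)-\int_t^wR\bigl(w,u,h(u)\bigr)\,\dd u\right],\qquad w\ge t.
\label{eq:dI}
\end{equation}

Before applying this to $S_t$ we must show that $h_t\le L$, which means that each ellipse contains enough events. Both the event density and $g_s$ are normalised, so the region of all events has $I_S(w)=\int_{s_0}^wG$. For $w>t$ the contribution to this from $u<t$ is non-increasing in $w$, by Eqn.~(\ref{eq:dPhi}). The contribution from $u\ge t$ therefore has derivative at least $G(w)$. Using Eqn.~(\ref{eq:dI}) with $h=L$, and then the bound $R(w,u,h)\le R(w,u,L(u))$ in Eqn.~(\ref{eq:volterra}), we obtain
\begin{equation}
L(w)\ \ge\ 1+\int_t^wR\bigl(w,u,L(u)\bigr)\,\dd u\ \ge\ h_t(w).
\label{eq:room}
\end{equation}

We may now put $h=h_t$ in Eqn.~(\ref{eq:dI}). The square bracket equals $1$, so $I_{S_t}(w)=\int_t^wG$. It follows that $\Prob_s(S_t)=\int_t^sg_s$ for almost every $s$. Both sides are continuous in $s$ by Scheff\'e's lemma~\cite{Scheffe}, which states that probability densities converging almost everywhere to a probability density converge in $L^1$. The equality therefore holds for every $s$. Finally, the region $\mh^2>t$ is the union of the nested regions $S_{t'}$ with $t'>t$. We conclude that, under conditions (A) and (B),
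\begin{equation}
\Prob_s(\mh^2>t)=\int_t^sg_s(t')\,\dd t'\qquad\text{for all }s>t>s_0 .
\label{eq:main}
\end{equation}
In other words, $\mh^2$ has exactly the density $g_s$ for every parent mass.

\section{Properties of $\mh$ for isotropic decays}
\label{sec5}

In this section the decay is isotropic in the rest frame, as it is for a scalar or an unpolarised parent. The daughter masses are arbitrary.

\subsection{Distribution in the laboratory frame}
\label{sec51}

As the target we choose the distribution of $u$ in the limit $q\to\infty$. Since $D\le(E_{v,\mathrm T}+E_{\chi,\mathrm T})^2=u+q^2$, the factor $D/\sqrt{(u+q^2)(s-u+D)}$ in Eqn.~(\ref{eq:iso}) is at most $1$. By dominated convergence the density (\ref{eq:iso}) therefore tends to a normalised limit. Using Eqn.~(\ref{eq:D}), this limit factorises as
\begin{equation}
g_s(u)\,\varpi(\nu|u),\qquad \varpi(\nu|u)=\frac{\sqrt{(\epsilon_v+k\cos\nu)(\epsilon_\chi-k\cos\nu)}}{2\pi u\,G(u)} .
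\label{eq:limit}
\end{equation}
Here $k$ and $\epsilon_i$ are evaluated at $u$, and $g_s$ has the form (\ref{eq:target}) with
\begin{equation}
\kappa=0,\qquad N(s)=\frac{2k(s)}{\sqrt s},\qquad
G(u)=\frac{1}{2\pi u}\int_0^{2\pi}\!\sqrt{(\epsilon_v+k\cos\nu)(\epsilon_\chi-k\cos\nu)}\;\dd\nu .
\label{eq:G}
\end{equation}
Condition (A) thus holds. At finite $q$, Eqn.~(\ref{eq:iso}) gives
\begin{equation}
f(s;u,\zeta)=\frac{1}{4\pi G(u)}\sum_\nu\frac{D}{\sqrt{u(u+q^2)(s-u+D)}},
\label{eq:fiso}
\end{equation}
where the sum runs over $\nu=\pi/2\pm\zeta$ and $3\pi/2\pm\zeta$. Since $D$ is positive and independent of $s$, condition (B) holds as well.

Eqn.~(\ref{eq:main}) now shows that $\mh^2$ has the density $g_s$ at every $q$. The rapidity of $\delta$ does not appear in Eqn.~(\ref{eq:iso}). The distribution of $\mh$ is therefore invariant under all boosts of the parent, whether transverse, longitudinal or combined.

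\subsection{Optimality}
\label{sec52}

Let $Y$ be any real measurable function of the three-momentum of $v$ and the transverse momentum of $\chi$, not involving the true value of $m$. Suppose that, for each $m$, its distribution is independent of the momentum of $\delta$. We will show that $Y$ can be simulated from $\mh$ without knowledge of $m$.

Because $Y$ is invariant, we may calculate its distribution with any momentum spectrum for $\delta$. We take a recoil $q$ along a fixed axis and a rapidity uniformly distributed in $[0,1]$. The measured quantities are then $u$, $\nu$ and the rapidity $\eta_v$ of $v$. The rapidity of $\delta$ lies between those of its daughters, and so differs from $\eta_v$ by at most $|\Delta\eta|$. As $q\to\infty$ we have $D\to\infty$ for almost all $(u,\nu)$, and hence $\Delta\eta\to0$ by Eqn.~(\ref{eq:deta}). The joint density of $(u,\nu,\eta_v)$ therefore tends almost everywhere, and so in $L^1$, to the product of Eqn.~(\ref{eq:limit}) with the uniform density of $\eta_v$ on $[0,1]$. Only the factor $g_s(u)$ in this limit depends on $s$.

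Let $M_q(y|u)$ be the probability that $Y\le y$, at given $q$ and $u$, when $\nu$ is drawn from $\varpi(\nu|u)$ and $\eta_v$ is uniform. This function does not depend on $s$, and
\[
\Prob_s(Y\le y)=\lim_{q\to\infty}\int_{s_0}^sM_q(y|u)\,g_s(u)\,\dd u .
\]
The functions $M_q(y|\cdot)$ take values in $[0,1]$. By weak-$*$ compactness in $L^\infty(s_0,\infty)$ and a diagonal argument, there is a sequence $q\to\infty$ along which they converge weak-$*$ for all rational $y$. Their limits satisfy
\begin{equation}
\Prob_s(Y\le y)=\int_{s_0}^sM(y|u)\,g_s(u)\,\dd u\qquad\text{for all }s .
\label{eq:blackwell}
\end{equation}
For almost every $u$ the function $M(y|u)$ is non-decreasing in $y$. Eqn.~(\ref{eq:blackwell}) and monotone convergence show that it tends to $0$ and $1$ as $y\to-\infty$ and $+\infty$. Its right-continuous extension is thus a distribution function, for which Eqn.~(\ref{eq:blackwell}) holds at all real $y$.

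A random number drawn from $M(\cdot\,|\mh^2)$ consequently has the same distribution as $Y$, for every parent mass. Any test or estimator based on a sample of values of $Y$ can be reproduced, with identical performance, from a sample of values of $\mh$ of the same size. Thus $\mh$ is a most informative invariant observable in the sense of Blackwell~\cite{Blackwell}. The conclusion extends to several observables with a jointly invariant distribution, since they can be encoded measurably in one real number.

Suppose in addition that $Y\le m$ with probability one for every $m$, as is true of the transverse mass. For $y>\sqrt{s_0}$, setting $s=y^2$ in Eqn.~(\ref{eq:blackwell}) gives $M(y|u)=1$ for almost all $u<y^2$. Returning to general $s$, we find
\begin{equation}
\Prob_s(Y>y)\le\Prob_s(\mh>y).
\label{eq:dominance}
\end{equation}
For $y\le\sqrt{s_0}$ this is trivial, because the right-hand side is $1$. No lower bound on $m$ with an invariant distribution can therefore place more events above any threshold than $\mh$ does.

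\subsection{Special cases}
\label{sec53}

By the strength of a Jacobian peak we mean the coefficient of its inverse square root singularity at the end-point.

\begin{itemize}
\item {\bf Any $m_v$ and $m_\chi$:} Comparing Eqn.~(\ref{eq:G}) with Eqn.~(\ref{eq:iso}) at $q=0$, the ratio of the strength of the $\mh$ peak to that of the rest frame $\mt$ peak is
\[
\int_0^{2\pi}\frac{\dd\nu}{2\pi}\sqrt{\left(1+\frac{k}{\epsilon_v}\cos\nu\right)\left(1-\frac{k}{\epsilon_\chi}\cos\nu\right)}\ \ge\ \frac2\pi .
\]
The bound holds because the geometric mean of the square roots at $\nu$ and $\nu+\pi$ is at least $|\sin\nu|$. It is attained for massless daughters.

\item {\bf $m_v=m_\chi=0$, any $q$:} Here $N=1$ and $G(u)=1/(\pi\sqrt u)$, which proves Eqn.~(\ref{eq:arcsine}). With $D$ given by Eqn.~(\ref{eq:zeta}), the functions entering the definition of $\mh$ are
\begin{equation}
\ell=\mathrm E\!\left(\zeta,\frac{q}{\sqrt{u+q^2}}\right),\qquad
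\Phi=\frac{2D}{\pi\sqrt{(u+q^2)(w-u+D)}}\;\mathrm K\!\left(\sqrt{\frac{w-u}{w-u+D}}\right),
\end{equation}
where $\mathrm E$ and $\mathrm K$ are Legendre's elliptic integrals, written in terms of the modulus. Thus $\ell$ is the arc length along the ellipse (\ref{eq:ellipse}) from the nearer end of the minor axis, in units of the semi-major axis, and $L\le\pi/2$.

At fixed $u$ the density of $\ell$ is proportional to $\sqrt{D/(s-u+D)}$, which is non-increasing in $\ell$. The probability that $\ell\le1$ is therefore at least $1/L$. Hence $\mh$ coincides with the ordinary transverse mass in at least a fraction $2/\pi$ of events.

\item {\bf $m_v=m_\chi=0$, accuracy of the iteration:} Since $D\ge u$, we have
\[
|\partial_w\Phi|=\left\langle\frac{\tau f}{2[D+(w-u)\tau]}\right\rangle\le\frac{f(u;u,\zeta)}{2w}.
\]
The slope (\ref{eq:lip}) is then at most $1/(2\sqrt{uw})\le1/(2u)$. The initial error is at most $\pi/2-1$ by Eqn.~(\ref{eq:room}), so by induction the $n$th iterate of Eqn.~(\ref{eq:volterra}) obeys
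\begin{equation}
0\le h_t(w)-h_t^{(n)}(w)\le\frac{\pi/2-1}{n!}\left(\frac12\ln\frac wt\right)^{\!n}
\end{equation}
for all $q$. For $\sqrt{t/w}\ge0.8$, four iterations give an error below $10^{-4}$.

\item {\bf $m_v=m_\chi=0$, $q=0$:} This case provides an independent check. By dimensional analysis $\mh=H(\zeta)\,\mt$, where $\zeta$ is uniform and independent of $\mt=m\sin\theta$. Dividing the moments of Eqn.~(\ref{eq:arcsine}) by those of $\mt$, the mean of $H^{2j}$ must be
\[
\frac2\pi\,\frac{\Gamma(j+\frac12)\Gamma(j+\frac32)}{\Gamma(j+1)^2}=\frac2\pi\left(1+\frac1{4j}+\dots\right).
\]
Eqn.~(\ref{eq:volterra}) gives $h_t(w)=1+(1-t/w)/4+\dots$, and the probability that $H^2\ge t/w$ is $2h_t(w)/\pi$. This reproduces both terms.

\item {\bf $m_v=m_\chi$, parent of spin $1/2$:} For equal daughter masses the reflection $\mathbf n\to-\mathbf n$ leaves $u$ and $\zeta$ unchanged. The polarisation term in the decay distribution is odd in $\mathbf n$ and cancels. The distribution of $\mh$ is then independent of the polarisation as well as the boost.
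\end{itemize}

\section{Properties of $\mh$ for polarised vector bosons}
\label{sec6}

We turn to a spin-one parent with massless daughters, such as a leptonically decaying $W$ boson. Its polarisation varies with the recoil, and the construction must compensate for this effect too.

\subsection{Distribution in the laboratory frame}
\label{sec61}

By Eqn.~(\ref{eq:n2}), given values of $u$ and $\zeta$ correspond to all eight choices of sign for the components of $\mathbf n$. Terms in the decay distribution which are odd in any component therefore cancel. The remainder multiplies the isotropic density by $3V/4$, where
\begin{equation}
V=1+(1-A_0)\,\nz^2+\frac{A_0+A_2}{2}\,\nx^2+\frac{A_0-A_2}{2}\,\ny^2 .
\label{eq:V}
\end{equation}
Here $A_0(s,q)$ and $A_2(s,q)$ are the usual CS angular coefficients~\cite{CS}, averaged over the rapidity of the parent. We assume that they are known and continuously differentiable in $s$, and that for some constant $a\in(0,1/2]$
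\begin{equation}
|A_2|\le A_0\le1,\qquad s\,\frac{\partial\ln V}{\partial s}\bigg|_{\mathbf n,\,q}\le\frac12-a .
\label{eq:hyp}
\end{equation}
The second inequality limits their variation with mass. Their dependence on $q$ is otherwise arbitrary.

We take the target
\begin{equation}
g_s(t)=\frac{t^{a-1}(2s-t)}{c_a\,s^{a+1/2}\sqrt{s-t}},\qquad
c_a=\frac{2a+2}{2a+1}\,\frac{\sqrt\pi\,\Gamma(a)}{\Gamma(a+\frac12)},
\label{eq:gW}
\end{equation}
which satisfies (A) with $\kappa=1$. The corresponding function
\begin{equation}
f=\frac{3c_a}{4\pi}\,\frac{D\,u^{1/2-a}}{\sqrt{u+q^2}}\;\frac{s^{a+1/2}\,V}{(2s-u)\sqrt{s+q^2\cos^2\zeta}}
\end{equation}
is positive and has the continuity required by (B). To check its monotonicity we define
\[
b=\frac{s}{s+q^2\cos^2\zeta},\qquad r=\frac{s+q^2\cos^2\zeta}{s+q^2},\qquad \lambda=(1-A_0)\,r,
\]
all of which lie in $[0,1]$. At fixed $u$, $\zeta$ and $q$,
\begin{equation}
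s\,\partial_s\ln f=s\,\frac{\dd\ln V}{\dd s}-\left(\frac12-a\right)-\frac{\rho}{2-\rho}-\frac b2 ,
\label{eq:dlnf}
\end{equation}
where $\dd/\dd s$ includes the variation of $\mathbf n$ given by Eqn.~(\ref{eq:n2}). Both $\nx^2$ and $\ny^2$ are non-increasing in $s$, and their coefficients in $V$ are non-negative. For the third component, $\nz^2=(1-\rho)r$, we have
\[
s\,\frac{\dd\nz^2}{\dd s}=\rho r+(1-\rho)\,b\,r(1-r)\le\rho r+\frac b4 .
\]
Since $V\ge1+\lambda(1-\rho)\ge1$, it follows that
\[
s\,\frac{\dd\ln V}{\dd s}\le\frac12-a+\frac{\lambda\rho}{1+\lambda(1-\rho)}+\frac b4\le\frac12-a+\frac{\rho}{2-\rho}+\frac b4 .
\]
Eqn.~(\ref{eq:dlnf}) then gives $s\,\partial_s\ln f\le-b/4<0$, so (B) holds. Under the assumptions (\ref{eq:hyp}), the variable $\mh^2$ therefore has the density (\ref{eq:gW}) at every mass and every recoil.

\subsection{Special cases}
\label{sec62}

\begin{itemize}
\item {\bf $A_0$ and $A_2$ independent of $m$:} This approximation was used, for example, in Ref.~\cite{ATLAS}. We can take $a=1/2$, and for any functions of $q$ with $|A_2|\le A_0\le1$ we obtain
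\begin{equation}
\frac1\sigma\frac{\dd\sigma}{\dd\mh}=\frac{4}{3\pi}\,\frac{2-\mh^2/m^2}{\sqrt{m^2-\mh^2}} .
\label{eq:Wlaw}
\end{equation}
The peak has $16/(9\pi)\simeq0.57$ of the strength of the $\mt$ peak for a $1+\cos^2\theta$ decay at rest.

We do not claim that this is optimal, but the possible gain is limited. A transverse variable which never exceeds $m$ must be at most $\mtp$ almost everywhere, since each configuration is allowed for all $m>\mtp$. If its distribution is invariant, its upper tail is thus bounded by that of $\mtp$ as $q\to\infty$. Suppose that the Lam--Tung relation $A_2=A_0$~\cite{LT} holds, and take $q\to\infty$ along a sequence with $A_0\to A$. Eqns.~(\ref{eq:iso}), (\ref{eq:n2}) and (\ref{eq:V}) give the limiting density of $\mtp$ as
\[
\frac{3+A+2(1-A)(1-\rho)}{2\pi\sqrt{m^2-{\mtp}^2}} .
\]
The numerator is at most $4$ at the end-point. In this case Eqn.~(\ref{eq:Wlaw}) therefore attains at least $2/3$ of the largest possible peak strength.

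\item {\bf $A_0=A_2=cq^2/(s+cq^2)$:} With $c=1$ this is the first order QCD result for quark--antiquark annihilation~\cite{Collins}, and $c=5$ approximates quark--gluon scattering~\cite{Thews}. For any $c>0$ we have $s\,\partial_sA_0=-A_0(1-A_0)$, and so
\[
s\,\frac{\partial\ln V}{\partial s}\bigg|_{\mathbf n,\,q}=\frac{A_0(1-A_0)(\nz^2-\nx^2)}{V}\le\frac{A_0(1-A_0)}{2-A_0}\le3-2\sqrt2 .
\]
Exact invariance therefore holds with $a=2\sqrt2-5/2\simeq0.33$, with the mass dependence of the coefficients fully included. After multiplication by $V$ the last condition in Eqn.~(\ref{eq:hyp}) is linear. The same value of $a$ thus applies to any mixture of these processes with known weights depending only on $q$.
\end{itemize}

\section{Discussion}
\label{sec7}

The invariance established above holds separately at each value of $m$. If a sample has a distribution $\mathcal B(s)$ of squared parent masses, the density of $t=\mh^2$ is $\int_t^\infty\mathcal B(s)g_s(t)\,\dd s$. This remains true when the mass and recoil are correlated, and after any cut on $q$, provided that $\mathcal B$ describes the selected sample. Once $\mathcal B$ is specified, no recoil spectrum is needed to predict the distribution.

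The gain over a one-dimensional projection is largest near the end-point. For an isotropic decay to massless daughters, the invariant variable $2|p_{v,\mathrm y}|$ places $1\%$ of events within $1\%$ of $m$. For $\mh$ the fraction is $(2/\pi)\arccos0.99=9.0\%$ at every recoil. For the ordinary transverse mass it falls from $14.1\%$ at rest to $9.0\%$ at infinite recoil.

Our results also bear on the selection $p_{v,\mathrm x}=p_{\chi,\mathrm x}$ considered in Ref.~\cite{Tovey}. As noted there, it does not isolate events whose transverse mass is unchanged by a combined boost. However, for massless daughters Eqn.~(\ref{eq:iso}) shows that the density of events per unit $u$ and per unit $|d_{\mathrm x}|$, at $d_{\mathrm x}=0$, is $g_s(u)/\sqrt{s+q^2}$. At fixed mass, an infinitely thin slice therefore has the invariant shape (\ref{eq:arcsine}). Its efficiency vanishes, and it distorts the line shape by a recoil-dependent factor. The variable $\mh$ gives the same shape using every event, without this distortion.

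One may ask whether the angular coefficients can also be eliminated for a vector boson. They cannot be. Fix $q$, let $\varphi$ be a bounded function of the transverse momenta, and let $F_i(s)$ be the isotropic mean of $\varphi n_i^2$. With $d_{\mathrm x}=\sqrt{s+q^2}\,\nx$ and $d_{\mathrm y}=2p_{v,\mathrm y}=\sqrt s\,\ny$, the isotropic probability element is $\dd d_{\mathrm x}\,\dd d_{\mathrm y}/(2\pi\sqrt\Pi)$, where
\[
\Pi=s(s+q^2)-s\,d_{\mathrm x}^2-(s+q^2)\,d_{\mathrm y}^2=s(s+q^2)\,\nz^2 .
\]
Thus $2\pi s(s+q^2)F_{\mathrm Z}$ is the integral of $\varphi\sqrt\Pi$ over the region $\Pi>0$. The integrand vanishes on the boundary, and $\partial_s\Pi=(s+q^2)(\ny^2+\nz^2)+s(\nx^2+\nz^2)$. Writing $\sqrt\Pi$ as the integral of its $s$ derivative and exchanging the integrations, we obtain
\begin{equation}
2\,\frac{\dd}{\dd s}\left[s(s+q^2)F_{\mathrm Z}\right]=(s+q^2)(F_{\mathrm Y}+F_{\mathrm Z})+s\,(F_{\mathrm X}+F_{\mathrm Z}).
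\label{eq:nogo}
\end{equation}
Suppose that the mean of $\varphi$ is independent of $A_0$ and $A_2$ throughout an interval of masses. Eqn.~(\ref{eq:V}) then requires $F_{\mathrm X}=F_{\mathrm Y}=F_{\mathrm Z}$, and Eqn.~(\ref{eq:nogo}) reduces to $\dd F_{\mathrm Z}/\dd s=0$. The mean of $\varphi$, which equals $3F_{\mathrm Z}$, is therefore independent of the mass. Taking $\varphi$ to be the indicator of a histogram bin, we see that a transverse variable whose distribution is independent of polarisation over a range of masses cannot distinguish between those masses.

All of these statements assume a two-body decay, exactly measured momenta and full acceptance for the daughters. Detector resolution, cuts on the daughters and final state radiation will reintroduce some recoil dependence, whose size we have not evaluated. The optimality proved in Section~\ref{sec52} refers to observables with invariant distributions. A multi-dimensional likelihood fit conditioned on the measured recoil lies outside this class and can use more information.

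\section{Conclusions}
\label{sec8}

We have shown that the recoil dependence of the transverse mass distribution can be removed exactly, without discarding events or losing the Jacobian peak. Event-by-event invariance of $\mt$ is confined to the configurations of Eqn.~(\ref{eq:iff}), but the variable $\mh$ of Eqn.~(\ref{eq:def}) is invariant in distribution for all parent masses simultaneously. For isotropic decays this holds for all boosts and all daughter masses, and at least $2/\pi$ of the rest frame peak strength is retained. Every other observable with an invariant distribution can then be simulated from $\mh$. For polarised vector bosons the same construction gives a recoil-independent distribution with a Jacobian peak, provided that the coefficients $A_0$ and $A_2$ are known and satisfy Eqn.~(\ref{eq:hyp}).

\end{document}
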